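\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rom}{|\omega|_r}
\newcommand{\lom}{|\omega|_l}
\newcommand{\N}{\mathfrak{N}}

\begin{document}

\title[Contractive idempotents: a short proof]{A short proof of the structure theorem for contractive idempotents on locally compact quantum groups}
\author{Claude}
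\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The theorem of Neufang, Salmi, Skalski and Spronk on the form of contractive idempotent functionals on a locally compact quantum group is deduced from the case of equality in the Cauchy--Schwarz inequality, applied to two contractions. The same observation shows that the range of the associated convolution operator is a ternary ring of operators. A short derivation of the correspondence between such ranges and contractive idempotents is included.
\end{abstract}

\maketitle

\section*{Introduction}

An idempotent probability measure on a locally compact group is the Haar measure of a compact subgroup (\cite{KI}, \cite{Pym}). Greenleaf \cite{Greenleaf} showed that an idempotent complex measure of norm one differs from such a measure only by a character of the subgroup. On the dual side, Ilie and Spronk \cite{IS} identified the norm one idempotents of a Fourier--Stieltjes algebra with the indicator functions of open cosets. The main theorem of Neufang, Salmi, Skalski and Spronk \cite[Theorem 2.3]{NSSS} is a common generalisation. It says that the two absolute values of a contractive idempotent $\omega$ on a coamenable locally compact quantum group $\G$ are idempotent states, and that $\omega$ is obtained from either of them by multiplication with an element $v\in\C_0(\G)$ which is group-like modulo the relevant null spaces.

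The proof in \cite{NSSS} begins with a quantum version of a lemma of Greenleaf on the absolute value of a convolution product. That lemma is proved in the bidual and rests on a characterisation of absolute values by an inequality \cite[Proposition III.4.6]{Tak}. The element $v$ is constructed next, and its properties are verified by expanding two quadratic expressions. The left absolute value is then treated by a further argument. Kasprzak \cite{Kas} observed that this proof works without coamenability, and built on it to describe contractive idempotents by shifts of group-like projections. We know of no other proof.

In this note we start from $v$. Write $\omega=\la\pi(\cdot)\xi,\eta\ra$ with unit vectors $\xi,\eta$, and let $v$ be a contraction with $\omega(v^*)=1$. Then $\pi(v)$ has to carry $\eta$ to $\xi$, and its adjoint has to carry $\xi$ back. Since $\omega$ is idempotent, it is also a coefficient of the tensor square of $\pi$, so $\Delta(v)$ does the same to $\eta\ot\eta$ and $\xi\ot\xi$. Every assertion of the theorem, left and right, can be read off from these relations. Greenleaf's lemma and the characterisation of absolute values are not needed, and the comultiplication is never extended to the bidual.

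Two ingredients are borrowed. The three-line construction of $v$ is that of \cite{NSSS}, and we repeat it in full. The use of unit vectors and equality in the Cauchy--Schwarz inequality goes back at least to the proof of \cite[Theorem 2.1]{IS}, where it is applied to the unitaries representing group elements. A related computation, giving a one-sided group-like relation for fixed points of convolution operators, appears in \cite[Section 2]{NSSS2}. What we add is that $\pi(v)$ and $(\pi\ot\pi)\Delta(v)$, together with their adjoints, give the whole theorem, including the idempotence of the absolute values.

The plan is as follows. Section 1 fixes notation. Section 2 contains the proof of the main theorem, its converse and its refinement for Haar idempotents. The later sections are not used in that proof. In Section 3 the same method gives the ternary ring of operators associated with $\omega$, and in Section 4 we recover the characterisation of these spaces. Section 5 treats groups and their duals. The theorems themselves are those of \cite{NSSS}, whose results we number as in the arXiv version; none of them is assumed.

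\section{Preliminaries}

\subsection{$C^*$-algebras and vector functionals}

Let $\A$ be a $C^*$-algebra, with multiplier algebra $M(\A)$. Tensor products of $C^*$-algebras are spatial. Functionals and nondegenerate representations are extended to multipliers without change of notation. We put $x.\omega=\omega(\,\cdot\,x)$ and $\omega.x=\omega(x\,\cdot\,)$, and for a state $\sigma$ we let $N_\sigma=\{x\in M(\A):\sigma(x^*x)=0\}$. Inner products are linear in the first variable.

Let $\omega\in\A^*$ have norm one. Its \emph{absolute values} are defined by the polar decomposition \cite[Theorem III.4.2]{Tak}: we have $\omega=u.\rom$, where $\rom$ is a state and $u\in\A^{**}$ is a partial isometry such that $u^*u$ is the support of $\rom$, and we set $\lom=u.\rom.u^*$. Let $(\pi,\Hil,\eta)$ be the GNS triple of $\rom$ and let $\xi=\pi(u)\eta$, using the normal extension of $\pi$. Then $\xi$ and $\eta$ are unit vectors, and the definitions read
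\begin{equation}\label{vec}
\omega(a)=\la\pi(a)\xi,\eta\ra,\qquad
\rom(a)=\la\pi(a)\eta,\eta\ra,\qquad
\lom(a)=\la\pi(a)\xi,\xi\ra .
\end{equation}

\begin{lemma}\label{CS}
If $T$ is a contraction on a Hilbert space and $\alpha,\beta$ are unit vectors with $\la T\alpha,\beta\ra=1$, then $T\alpha=\beta$ and $T^*\beta=\alpha$.
\end{lemma}

\begin{proof}
We have $\|T\alpha-\beta\|^2\le 1-2+1=0$, and also $\la T^*\beta,\alpha\ra=1$.
\end{proof}

\subsection{Locally compact quantum groups and convolution}

From now on $\A=\C_0(\G)$ for a locally compact quantum group $\G$ in the sense of \cite{KV}. Thus there is a nondegenerate coassociative $^*$-homomorphism $\Delta:\A\to M(\A\ot\A)$ satisfying the \emph{cancellation laws}: each of $\Delta(\A)(1\ot\A)$ and $\Delta(\A)(\A\ot1)$ spans a dense subspace of $\A\ot\A$. Nothing more is used before Section 4, so until then $\A$ may also be the universal algebra $\C_0^u(\G)$.

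For $\mu,\nu\in\A^*$ put
\[
\mu\star\nu=(\mu\ot\nu)\Delta,\qquad L_\mu=(\mu\ot\id)\Delta,\qquad R_\mu=(\id\ot\mu)\Delta .
\]
The operators $L_\mu$ and $R_\mu$ map $\A$ into $\A$ and have norm at most $\|\mu\|$. The definitions and coassociativity give
\[
\nu\circ L_\mu=\mu\star\nu=\mu\circ R_\nu,\qquad L_\mu L_\nu=L_{\nu\star\mu},\qquad L_\mu R_\nu=R_\nu L_\mu .
\]
A \emph{contractive idempotent} is a nonzero $\omega\in\A^*$ with $\|\omega\|\le1$ and $\omega\star\omega=\omega$. It has norm one, since $\|\omega\|\le\|\omega\|^2$.

If $\pi$ is a nondegenerate representation of $\A$, we write $\rho=(\pi\ot\pi)\Delta$. Coefficients of $\rho$ are convolutions of coefficients of $\pi$:
\begin{equation}\label{conv}
\bigl(\la\pi(\cdot)\alpha,\beta\ra\star\la\pi(\cdot)\gamma,\delta\ra\bigr)(a)=\la\rho(a)(\alpha\ot\gamma),\beta\ot\delta\ra .
\end{equation}

\section{The form of a contractive idempotent functional}

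We first record the easy direction, \cite[Proposition 2.1]{NSSS}. It shows that the main theorem is a characterisation, but plays no part in its proof.

\begin{propn}\label{converse}
Let $\sigma$ be an idempotent state and let $u\in M(\A)$ satisfy $\Delta(u)-u\ot u\in N_{\sigma\ot\sigma}$. Then $\sigma(u^*u)\in\{0,1\}$. If $\sigma(u^*u)=1$, then $u.\sigma$ and $\sigma.u^*$ are contractive idempotents and $u.\sigma.u^*$ is an idempotent state.
\end{propn}

\begin{proof}
Let $(\pi,\Hil,\eta)$ be the GNS triple of $\sigma$, and put $u_1=1$, $u_2=u$ and $\xi_j=\pi(u_j)\eta$. By hypothesis $\rho(u_j)(\eta\ot\eta)=\xi_j\ot\xi_j$. Evaluating $\sigma=\sigma\star\sigma$ at $u_i^*au_j$, with $a\in M(\A)$, gives
\[
\la\pi(a)\xi_j,\xi_i\ra=\la\rho(a)(\xi_j\ot\xi_j),\xi_i\ot\xi_i\ra .
\]
So each functional $u_j.\sigma.u_i^*$ is its own convolution square, and $a=1$ gives $\|\xi_2\|^2=\|\xi_2\|^4$. If $\|\xi_2\|=1$, these functionals are contractive and nonzero.
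\end{proof}

The following step is taken from the proof of \cite[Theorem 2.3]{NSSS}.

\begin{lemma}\label{norming}
If $\omega$ is a contractive idempotent, there is $v\in\A$ with $\|v\|\le1$ and $\omega(v^*)=1$.
\end{lemma}

\begin{proof}
The projection $L_\omega$ is nonzero, as $\omega\circ L_\omega=\omega$. Choose $x$ of norm one with $L_\omega(x)=x$, and $\nu\in\A^*$ of norm one with $\nu(x)=1$. Then $v=R_\nu(x)^*$ is a contraction and $\omega(v^*)=\nu(L_\omega(x))=1$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\omega\in\A^*$ be a contractive idempotent. Then $\rom$ and $\lom$ are idempotent states, and there is $v\in\A$ such that
\[
\omega=v.\rom=\lom.v\qquad\text{and}\qquad
\Delta(v)-v\ot v\in N_{\rom\ot\rom}\cap(N_{\lom\ot\lom})^* .
\]
Any contraction $v\in\A$ with $\omega(v^*)=1$ has these properties.
\end{theorem}

\begin{proof}
Take $\pi,\xi,\eta$ as in \eqref{vec} and $v$ as in Lemma \ref{norming}. Since $\omega=\omega\star\omega$,
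\[
\omega(a)=\la\pi(a)\xi,\eta\ra=\la\rho(a)(\xi\ot\xi),\eta\ot\eta\ra\qquad(a\in\A).
\]
At $a=v^*$ both inner products equal $1$, so Lemma \ref{CS} gives
\begin{align}
\pi(v)\eta&=\xi, & \pi(v^*)\xi&=\eta, \label{one}\\
\rho(v)(\eta\ot\eta)&=\xi\ot\xi, & \rho(v^*)(\xi\ot\xi)&=\eta\ot\eta. \label{two}
\end{align}
By \eqref{one}, $\rom(av)=\omega(a)=\lom(va)$. Comparing \eqref{one} with \eqref{two}, the operator $(\pi\ot\pi)(\Delta(v)-v\ot v)$ annihilates $\eta\ot\eta$ and its adjoint annihilates $\xi\ot\xi$. This is the assertion about null spaces. Finally, using first \eqref{one} and then \eqref{two},
\begin{align*}
\rom(a)&=\omega(av^*)=\la\rho(a)(\eta\ot\eta),\eta\ot\eta\ra=(\rom\star\rom)(a),\\
\lom(a)&=\omega(v^*a)=\la\rho(a)(\xi\ot\xi),\xi\ot\xi\ra=(\lom\star\lom)(a).\qedhere
\end{align*}
\end{proof}

\begin{remark}
In \cite{NSSS} the idempotence of $\rom$ is proved first, and is then used to evaluate $(\rom\ot\rom)(\Delta(v^*v))$ on the way to the group-like relation. For \eqref{two} it is enough to know that $\rho(v)$ is a contraction. This allows the order to be reversed, after which idempotence takes one line.
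\end{remark}

An idempotent state is a \emph{Haar idempotent} if it has the form $h\circ q$, where $q:\A\to\C(\QH)$ is a surjective $^*$-homomorphism intertwining the comultiplications, $\QH$ is a compact quantum group, and $h$ is its (faithful) Haar state. In this case one gets the exact analogue of Greenleaf's theorem, \cite[Theorem 2.5]{NSSS}. The proof follows the original, except that the last step uses the invariance of $h$ directly.

\begin{theorem}\label{haar}
Let $\omega$ be a contractive idempotent such that $\rom=h\circ q$ is a Haar idempotent. Then $\omega=h(q(\cdot)w)$ for a unitary $w\in\C(\QH)$ with $\Delta_\QH(w)=w\ot w$, and $\lom=\rom$.
\end{theorem}

\begin{proof}
Let $v$ be as in the proof of Theorem \ref{main} and put $w=q(v)$. Then $\omega=h(q(\cdot)w)$, so $w\ne0$, and $\Delta_\QH(w)=w\ot w$ because $h\ot h$ is faithful. If $b$ is $w^*w$ or $ww^*$, then $h(b)\ne0$ and $h(b)1=(h\ot\id)\Delta_\QH(b)=h(b)b$. Hence $w$ is unitary.

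By \eqref{one}, $\lom=h'\circ q$, where $h'=h(w^*\cdot w)$. For $b\in\C(\QH)$ we have
\[
h'(b)1=(h\ot\id)\Delta_\QH(w^*bw)=w^*\bigl((h'\ot\id)\Delta_\QH(b)\bigr)w,
\]
so $(h'\ot\id)\Delta_\QH(b)=h'(b)1$. Applying $h$ gives $h(b)=h'(b)$.
\end{proof}

\section{TROs arising from contractive idempotents}

Write $\la XY\ra$ for the closed span of the products $xy$ with $x\in X$, $y\in Y$. A closed subspace $X\subseteq\A$ is a \emph{ternary ring of operators} (TRO) if $XX^*X\subseteq X$. It is \emph{nondegenerate} if $\la X\A\ra=\la\A X\ra=\A$. Its \emph{linking algebra} is
\[
\A_X=\begin{bmatrix}\la XX^*\ra&X\\X^*&\la X^*X\ra\end{bmatrix}\subseteq M_2(\A).
\]

Fix a contractive idempotent $\omega$. In the notation of \eqref{vec}, put $\xi_1=\eta$, $\xi_2=\xi$ and
\[
\omega_{ij}=\la\pi(\cdot)\xi_j,\xi_i\ra,\qquad L_{ij}=L_{\omega_{ij}},\qquad X_{ij}=L_{ij}(\A).
\]
Then $\omega_{11}=\rom$, $\omega_{12}=\omega$, $\omega_{22}=\lom$ and $\omega_{21}(a)=\overline{\omega(a^*)}$. By Theorem \ref{main} all four are contractive idempotents. Note also that $L_{ij}(a)^*=L_{ji}(a^*)$.

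Represent $\A$ faithfully and nondegenerately on a Hilbert space $\Kil$. Let $Z=(\pi\ot\id)\Delta$, and let $W_j:\Kil\to\Hil\ot\Kil$ be the isometry $\zeta\mapsto\xi_j\ot\zeta$. Then $L_{ij}=W_i^*Z(\cdot)W_j$.

The next lemma contains the four formulas of \cite[Lemma 3.1]{NSSS}. Its proof adapts to vectors an argument of Van Daele \cite{VD}; for idempotent states compare \cite[Lemma 2.5]{SS}.

\begin{lemma}\label{module}
For $b\in\A$, $x\in X_{kj}$ and $y\in X_{ik}$ we have
\[
L_{ij}(bx)=L_{ik}(b)\,x,\qquad L_{ij}(yb)=y\,L_{kj}(b).
\]
\end{lemma}

\begin{proof}
Let $x=L_{kj}(a)$. The vectors $\rho(x)(\xi_j\ot\xi_j)$ and $\xi_k\ot\pi(x)\xi_j$ both have norm $\|\pi(x)\xi_j\|$, because $\omega_{jj}$ is idempotent. Their inner product is $\la\pi(L_{kj}(x))\xi_j,\pi(x)\xi_j\ra=\|\pi(x)\xi_j\|^2$. Hence they are equal. Pairing the second leg with $\pi(c^*)\xi_j$, for $c\in\A$, gives
\begin{equation}\label{slice}
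\pi(R_\nu(x))\xi_j=\nu(x)\xi_k,
\end{equation}
where $\nu=\omega_{jj}.c$. In terms of $d=R_\nu(a)$, this says that
\begin{equation}\label{mult}
\pi(L_{kj}(d))\xi_j=\omega_{kj}(d)\xi_k .
\end{equation}
By the cancellation laws, the elements $d=(\id\ot\omega_{jj})((1\ot c)\Delta(a))$ span a dense subspace of $\A$. So \eqref{mult} holds for every $d\in\A$, and therefore \eqref{slice} holds for every $\nu\in\A^*$.

Letting $\nu$ run over the vector functionals of $\Kil$, we obtain $Z(x)W_j=W_kx$. Thus
\[
L_{ij}(bx)=W_i^*Z(b)Z(x)W_j=W_i^*Z(b)W_kx=L_{ik}(b)x .
\]
The second formula follows by taking adjoints.
\end{proof}

We obtain \cite[Theorem 3.3]{NSSS}, together with the conditional expectation onto the linking algebra.

\begin{theorem}\label{TRO}
The space $X=L_\omega(\A)$ is a nondegenerate TRO, and $L_\omega$ is a TRO conditional expectation: for $a\in\A$ and $x,y\in X$,
\[
L_\omega(ax^*y)=L_\omega(a)x^*y,\qquad L_\omega(xa^*y)=xL_\omega(a)^*y,\qquad L_\omega(xy^*a)=xy^*L_\omega(a).
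\]
Moreover, $E:[a_{ij}]\mapsto[L_{ij}(a_{ij})]$ is a conditional expectation of $M_2(\A)$ onto $\A_X$.
\end{theorem}

\begin{proof}
We have $X=X_{12}$ and $X^*=X_{21}$, so Lemma \ref{module} gives
\begin{align*}
L_{12}(ax^*y)&=L_{11}(ax^*)y=L_{12}(a)x^*y,\\
L_{12}(xa^*y)&=xL_{22}(a^*y)=xL_{21}(a^*)y,\\
L_{12}(xy^*a)&=xL_{22}(y^*a)=xy^*L_{12}(a).
\end{align*}
Taking $a\in X$ shows that $X$ is a TRO. Since $L_\omega(a)b=(\omega\ot\id)(\Delta(a)(1\ot b))$, the cancellation laws give $\la X\A\ra=\A$, and likewise $\la\A X\ra=\A$. Now $L_{11}(xb)=xL_{21}(b)$ and $L_{22}(bx)=L_{21}(b)x$ for $x\in X$ and $b\in\A$. Hence $X_{11}=\la XX^*\ra$ and $X_{22}=\la X^*X\ra$, so $E$ is a projection onto $\A_X$. It is a completely positive contraction, being the compression of $[a_{ij}]\mapsto[Z(a_{ij})]$ by the isometry $W_1\oplus W_2$. It is an $\A_X$-bimodule map by Lemma \ref{module}.
\end{proof}

\section{Characterisation of the TROs arising from contractive idempotents}

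In this section $\G$ is coamenable, as in \cite{NSSS}. Thus $\A$ has a character $\epsilon$ with $L_\epsilon=R_\epsilon=\id$ (see \cite{BT}). Let $\phi$ and $\psi$ be the left and right Haar weights; they are faithful and densely defined. For $\theta\in\{\phi,\psi\}$ let $\Lambda_\theta$ be the GNS map on $\N_\theta=\{a\in\A:\theta(a^*a)<\infty\}$, and define a weight on $M_2(\A)$ by $\theta^{(2)}([a_{ij}])=\theta(a_{11})+\theta(a_{22})$.

A $C^*$-subalgebra of $M_2(\A)$ is \emph{$\theta^{(2)}$-expected} if it is the range of a conditional expectation preserving $\theta^{(2)}$ on positive elements of finite weight. It is \emph{right invariant} if it is stable under every $R_\mu$, applied entrywise. If $X=L_\omega(\A)$ for a contractive idempotent $\omega$, then $\A_X$ is right invariant and $\phi^{(2)}$-expected. Indeed, $E$ in Theorem \ref{TRO} commutes with each $R_\mu$, and left invariance of $\phi$ applies to the states $\omega_{11}$ and $\omega_{22}$.

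For the converse we need a standard property of the right multiplicative unitary $V$ (\cite{KV}, \cite{KV2}). For $\mu\in \mathrm{L}^1(\G)$, the space of normal functionals, $R_\mu$ preserves $\N_\psi$ and
\begin{equation}\label{V}
\Lambda_\psi(R_\mu(a))=(\id\ot\mu)(V)\Lambda_\psi(a)\qquad(a\in\N_\psi).
\end{equation}
Moreover, the norm closure of $\{(\id\ot\mu)(V):\mu\in\mathrm{L}^1(\G)\}$ is a $C^*$-algebra. The passage to an orthogonal projection below is the usual one; compare \cite{SS} and \cite{Kas}.

\begin{lemma}\label{corner}
Let $X\subseteq\A$ be a TRO and let $F:M_2(\A)\to\A_X$ be a conditional expectation preserving $\theta^{(2)}$. Then $F(ae_{12})=P(a)e_{12}$ for a contractive projection $P$ of $\A$ onto $X$, where $e_{ij}$ are the matrix units. Moreover, $P(\N_\theta)\subseteq\N_\theta$ and $\Lambda_\theta(P(a))=p\Lambda_\theta(a)$ for $a\in\N_\theta$, where $p$ is the orthogonal projection onto the closure of $\Lambda_\theta(X\cap\N_\theta)$. In particular, $X$ and $\theta$ determine $P$.
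\end{lemma}

\begin{proof}
Let $z=ae_{12}=e_{11}ze_{22}$. The $e_{ii}$ multiply $\A_X$ into itself, so for $b,c\in\A_X$
\[
bF(z)c=F(be_{11}ze_{22}c)=be_{11}F(z)e_{22}c .
\]
Hence $F(z)=e_{11}F(z)e_{22}$, which defines $P$. For $a\in\N_\theta$, the inequality $F(z)^*F(z)\le F(z^*z)$ gives $\theta(P(a)^*P(a))\le\theta(a^*a)$. So $P$ induces a contractive idempotent on the GNS space, and this must be the orthogonal projection $p$. The last claim holds because $\Lambda_\theta$ is injective and $\N_\theta$ is dense in $\A$.
\end{proof}

The following two results are \cite[Theorem 4.1 and Corollary 4.2]{NSSS}.

\begin{theorem}\label{char}
Let $X\subseteq\A$ be a nonzero TRO such that $\A_X$ is right invariant and $\psi^{(2)}$-expected. Then $X=L_\omega(\A)$ for a contractive idempotent $\omega$. Consequently $\A_X$ is also $\phi^{(2)}$-expected.
\end{theorem}

\begin{proof}
Take $P$ and $p$ from Lemma \ref{corner}, with $\theta=\psi$. By \eqref{V} and right invariance, the range of $p$ is invariant under all the operators $(\id\ot\mu)(V)$, $\mu\in\mathrm{L}^1(\G)$. Their norm closure is self-adjoint, so they commute with $p$. Hence $PR_\mu=R_\mu P$ on $\N_\psi$, and so on $\A$. Put $\omega=\epsilon\circ P$. Then
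\[
\mu\circ P=\epsilon\circ R_\mu P=\omega\circ R_\mu=\mu\circ L_\omega\qquad(\mu\in\mathrm{L}^1(\G)),
\]
so $P=L_\omega$. Thus $\omega\neq0$, $\|\omega\|\le1$ and $\omega\star\omega=\epsilon\circ P^2=\omega$.
\end{proof}

\begin{corollary}
If $\phi=\psi$, then $\omega\mapsto L_\omega(\A)$ is a bijection from the contractive idempotents onto the nondegenerate TROs $X\subseteq\A$ for which $\A_X$ is right invariant and $\phi^{(2)}$-expected.
\end{corollary}

\begin{proof}
Only injectivity remains. By Lemma \ref{corner}, applied to $E$ and $\phi$, the space $L_\omega(\A)$ determines $L_\omega$, and $\omega=\epsilon\circ L_\omega$.
\end{proof}

\section{Two special cases}

Let $\A=\C_0(G)$ for a locally compact group $G$, and let $\omega$ be an idempotent measure of norm one. By Theorem \ref{main} its total variation is an idempotent probability measure, hence the Haar measure $m_H$ of a compact subgroup $H$ \cite{Pym}. Theorem \ref{haar} gives $d\omega=\chi\,dm_H$ for a continuous character $\chi$ of $H$. This is Greenleaf's theorem.

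Now let $\A=\C^*(\Gamma)$ for a locally compact group $\Gamma$. A contractive idempotent is then the indicator function of a nonempty open set $C\subseteq\Gamma$. By Lemma \ref{CS}, $C=\{s:\pi(s)\xi=\eta\}$, so $C$ is a coset; this is the argument of Ilie and Spronk. By Theorem \ref{main} the functions $\rom$ and $\lom$ take only the values $0$ and $1$. They are therefore the indicator functions of the stabilisers of $\eta$ and $\xi$, that is, of the open subgroups $CC^{-1}$ and $C^{-1}C$.

\end{document}
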